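\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Pv}{\mathbf P}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Er}{\mathcal E}
\newcommand{\tO}{\widetilde O}
\newcommand{\Ai}{\mathcal A_2}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\smallskip\noindent}

\begin{document}

\title{Tracy--Widom fluctuations in the single-step model on an enlarging flat substrate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the single-step growth model, started flat on a substrate that grows linearly in time by random duplication of columns, has GUE Tracy--Widom height fluctuations of order $t^{1/3}$. The finite-dimensional distributions of its profile converge to those of the Airy$_2$ process. These are the statistics of a curved interface, although the interface stays flat. For this model the result confirms a prediction that Carrasco, Takeuchi, Ferreira and Oliveira made from simulations. We also identify the crossover from flat to curved statistics. The proof compares the process with the totally asymmetric simple exclusion process through a pair of monotonically coupled random walks.
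\end{abstract}

\noindent{\bf Keywords:} Single-step model, growing substrate, exclusion process, Tracy--Widom distribution, Airy process, coupling

\bigskip\noindent{\bf 2020 Mathematics Subject Classification:} 60K35, 82C22

\section{Introduction}

The single-step model describes a row of columns in which neighboring heights differ by exactly one. Each local minimum grows by two units at rate one. This is the height function of the totally asymmetric simple exclusion process (TASEP). On an \emph{enlarging substrate} there is a second move: two neighboring columns are copied, so that the heights $a,b$ become $a,b,a,b$. The copies are made at uniformly chosen places, at such a rate that the length of the substrate grows linearly in time. We start from a flat interface, and show that its fluctuations at time $t$ are asymptotically those of TASEP started from a wedge.

On a fixed substrate the limit law depends on the initial geometry. Johansson \cite{J} found the GUE Tracy--Widom distribution for the wedge, and the spatial profile of such curved interfaces is the Airy$_2$ process of Pr\"ahofer and Spohn \cite{PS}. Flat initial data lead instead to the GOE distribution and the Airy$_1$ process \cite{S,BFPS}. Matetski, Quastel and Remenik \cite{MQR} obtained the limit of TASEP for general initial data, the KPZ fixed point.

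A circular interface differs from a flat one in two ways: it is curved, and it gets longer. Carrasco, Takeuchi, Ferreira and Oliveira \cite{CTFO} used column duplication to separate these two effects. Their simulations of several deposition models, the single-step model among them, showed GUE and Airy$_2$ statistics with no curvature at all. They also observed a crossover from flat statistics when the initial substrate is long. The construction has since been used in numerical studies of other growth laws of the substrate \cite{CO1,CO2}. Fukai and Takeuchi \cite{FT} described the related crossover for interfaces growing out of a ring by a variational formula.

There is a short formal explanation. Uniform expansion adds the term $-\frac xt\partial_xh$ to the KPZ equation with nonlinearity $-\frac12(\partial_xh)^2$, and this term disappears from the equation for $h+x^2/(2t)$. Changes of variables of this kind are studied by Barraquand, Le Doussal and Rosso \cite{BLR}. The lattice model has no such symmetry. Its Bernoulli measures are not invariant, and no exact formulas are known for it. Nor can the duplications be treated as a small error. About $t^{2/3}$ of them occur within one correlation length, each can change the height by order one, and together they change the limit law. We know of no earlier rigorous result on the fluctuations of this model.

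Our main tool is an approximate duality. We test the interface against a random walk with mean $x^2/(2t)$, and test an independent TASEP against an unbiased walk. The two walks are coupled monotonically. In the generator of the resulting expression, the terms produced by the discrepancies between the walks cancel the terms produced by the duplications.

Several ingredients have a history. Coupling product measures whose densities differ by order $t^{-1/3}$, and using the curvature of the flux to close an estimate, is the method of Cator and Groeneboom \cite{CG}, Bal\'azs and Sepp\"al\"ainen \cite{BS}, and Bal\'azs and Komj\'athy \cite{BK}. Our lower bound starts from the TASEP form of an exponential identity of Rains \cite{R} and of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. The idea of comparing a generator with that of TASEP on data that are locally random walks appears in Quastel and Sarkar \cite{QS}, for processes with a common invariant measure. The only asymptotic result that we take from the literature is Proposition \ref{pr:tasep}.

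The argument uses the single-step rule in an essential way. The other deposition rules simulated in \cite{CTFO}, and substrates that grow nonlinearly, are not covered here.

\section{The single-step model on an enlarging substrate and the results}

\head{Construction of the process}
A \emph{height function} is a map $h:\Z\to\Z$ with steps $h(z+1)-h(z)=\pm1$ and with $h(0)$ even. We extend it to $\R$ by linear interpolation. The \emph{deposition} $D_z$ replaces $h(z)$ by $1+\min\{h(z-1),h(z+1)\}$. For $x\in\Z$ put
\[
\phi_x(z)=\begin{cases}z,&z\le x+1,\\ z-2,&z\ge x+2,\end{cases}
\qquad \pi_x=\phi_x-\phi_x(0).
\]
The \emph{duplication} at $x$ replaces $h$ by $h\circ\pi_x$. Afterwards the sites $x,\dots,x+3$ carry a pattern $a,b,a,b$, and the other columns have been moved away from the origin to make room.

Fix $t_0\ge1$, and let $h_{t_0}$ be $0$ on even and $1$ on odd sites. For $t\ge t_0$, independent Poisson clocks apply each $D_z$ at rate $1$ and each duplication at rate $1/(2t)$. Distances along the substrate then grow by the mean factor $t/t_0$. The two bonds at the origin are each copied by two of the maps $\pi_x$, which is the size bias seen from a typical column. By TASEP we mean the same dynamics without duplications.

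Write $\langle\psi,h\rangle=\min_z(\psi(z)+h(z))$, and let $\psi:\Z\to\R\cup\{\infty\}$ be finite on a finite nonempty set. Both moves can be transferred to $\psi$. For a deposition at $z$, replace $\psi(z\pm1)$ by $\min\{\psi(z\pm1),\psi(z)+1\}$ and then $\psi(z)$ by $\infty$. For a duplication, the new value at $y$ is $\min\{\psi(z):\pi_x(z)=y\}$. Reading the clocks backward from time $t$ gives a Markov process $\psi_s$, $s\le t$, with $\psi_t=\psi$ and
\begin{equation}\label{eq:back}
\langle\psi,h_t\rangle=\langle\psi_s,h_s\rangle .
\end{equation}
The set where $\psi_s$ is finite spreads no faster than a Poisson process, so \eqref{eq:back} also constructs $h_t$. For TASEP this is the usual description by backward paths, see for example \cite{BF}.

\begin{lm}\label{lm:inv}
The law of $h_t$ is invariant under reflection and under even translations.
\end{lm}
\begin{proof}
Reflection turns $\pi_x$ into $\pi_{-3-x}$. Next follow an even site $y$ backward in time, replacing it by $\pi_x(y)$ at each duplication. It stays even. Its position is predictable in backward time, so the clocks seen from it have the original law. The claim follows because $\pi_x(y+\cdot)-\pi_x(y)=\pi_{x-y}$ and $h_{t_0}$ has period two.
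\end{proof}

For two height functions $h$ and $g$ we have the identity
\begin{equation}\label{eq:adj}
\min(D_zh+g)=\min_{y\ne z}\,(h+g)(y)=\min(h+D_zg),
\end{equation}
where the minima are over any interval that contains $z\pm1$. Indeed, $h(z\pm1)+1+g(z)\ge(h+g)(z\pm1)$.

\head{Height fluctuations}
We first recall the limit of TASEP. Let $\Ai$ be the Airy$_2$ process. It is stationary, and $\Ai(0)$ has the GUE Tracy--Widom distribution $F_{\rm GUE}$. By a \emph{parabola with parameter $t_0$} we mean a height function within distance $2$ of
$z\mapsto\int_0^{|z|}\min(y/t_0,1)\,dy$.

\begin{pr}[\cite{MQR}, see also \cite{DV} for the mode of convergence]\label{pr:tasep}
Let $1<\Lambda\le\infty$ and $\tau\to\infty$. Let $p$ be a TASEP started from $p_0(z)=|z|$ if $\Lambda=\infty$, and from a parabola with parameter $t_0$, where $\tau/t_0\to\Lambda-1$, if $\Lambda<\infty$. Then
\[
(\tau/2)^{-1/3}\bigl(\tau/2-p_\tau(2^{1/3}\tau^{2/3}u)\bigr)
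\]
converges in distribution, locally uniformly in $u$, to a continuous process $\mathfrak h_\Lambda(u)$. We have $\mathfrak h_\infty(u)=\Ai(u)-u^2$. For finite $\Lambda$ the limit is the KPZ fixed point at time one started from $-(\Lambda-1)u^2$, and $\mathfrak h_\Lambda(0)$ is distributed as $\sup_u(\Ai(u)-\Lambda u^2)$.
\end{pr}

In the main theorem $t_0$ may depend on $t$, and $\Lambda$ is the total factor by which the substrate has grown.

\begin{tm}\label{tm:main}
Let $t\to\infty$ with $t/t_0\to\Lambda\in(1,\infty]$, and put $\tau=t-t_0$. Then, in the sense of finite-dimensional distributions,
\[
\frac{\tau/2-h_t(2^{1/3}\tau^{2/3}u)}{(\tau/2)^{1/3}}\ \Longrightarrow\ \mathfrak h_\Lambda(u)+\Bigl(1-\frac1\Lambda\Bigr)u^2 .
\]
\end{tm}

For fixed $t_0$ the two parabolas cancel, and we get the predicted limit.

\begin{cor}\label{cor:gue}
For fixed $t_0$, the finite-dimensional distributions of
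\[
(t/2)^{-1/3}\bigl(t/2-h_t(2^{1/3}t^{2/3}u)\bigr)
\]
converge to those of $\Ai(u)$. In particular $\Pv\{h_t(0)\ge t/2-y(t/2)^{1/3}\}\to F_{\rm GUE}(y)$ for all $y\in\R$.
\end{cor}

Finite values of $\Lambda$ give the crossover.

\begin{cor}
If $t/t_0\to\Lambda\in(1,\infty)$, then
\[
(\tau/2)^{-1/3}\bigl(\tau/2-h_t(0)\bigr)\ \Longrightarrow\ \sup_u\bigl(\Ai(u)-\Lambda u^2\bigr).
\]
\end{cor}

At $\Lambda=1$ the right-hand side has the scaled GOE law of flat TASEP, and as $\Lambda\to\infty$ it tends to the GUE law.

The simulations in \cite{CTFO} use a finite ring, and the result holds there too. Start at time $0$ from a flat ring of fixed even length. Apply depositions at rate one at each column, and at a fixed total rate $\omega>0$ duplicate a uniformly chosen pair of neighboring columns. Let $h_t$ be the periodic height function seen from a uniformly chosen column of even height.

\begin{tm}\label{tm:ring}
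The conclusion of Corollary \ref{cor:gue} holds for the ring.
\end{tm}

Sections \ref{sc:lb} and \ref{sc:ub} bound the height from below and from above on the scale $t^{1/3}$. Section \ref{sc:cmp} contains the comparison with TASEP, and Section \ref{sc:lim} deduces Theorem \ref{tm:main}. The ring is treated in Section \ref{sc:ring}. Constants $c$ and $C$ are positive, do not depend on $t$ or $t_0$, and need not be the same at each appearance.

\section{Lower bound}\label{sc:lb}

\head{An exponential estimate}
Let $0<\la\le1$. Let $V$ be a walk with $V(0)=0$ and independent steps $v_j=V(j+1)-V(j)=\pm1$. The steps have mean $m_-$ for $j<0$ and mean $m_+$ for $j\ge0$, where
\[
\operatorname{artanh}m_+-\operatorname{artanh}m_-=\la .
\]
Define $\Gamma(\psi)=\E\,e^{-\la\langle\psi,V\rangle}$, the expectation being over $V$.

\begin{lm}\label{lm:exp}
For TASEP, $\E\,\Gamma(\psi_s)=e^{-(m_+-m_-)(t-s)/2}\,\Gamma(\psi)$. On the enlarging substrate, if $m_\pm=\pm m$ with $m=\tanh(\la/2)$, then
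\[
\E\,\Gamma(\psi_s)\le(t/s)^{C\la}e^{-m(t-s)}\,\Gamma(\psi).
\]
\end{lm}
\begin{proof}
Put $\gamma(h)=e^{-\la\langle\psi,h\rangle}$. To bound the generator of $\psi_s$ applied to $\Gamma$, it suffices to show for every $\psi$ that
\begin{align}
\sum_z\E[\gamma(D_zV)-\gamma(V)]&=-\tfrac12(m_+-m_-)\,\Gamma(\psi),\label{eq:e1}\\
\sum_x\E[\gamma(V\circ\pi_x)-\gamma(V)]&\le C\la\,\Gamma(\psi)\qquad\text{if }m_\pm=\pm m.\label{eq:e2}
\end{align}
For $z\ne0$, deposition turns the steps $(v_{z-1},v_z)=(-,+)$ into the equally likely $(+,-)$. So the term $z$ of \eqref{eq:e1} is $\frac12\E[\gamma(V)(v_{z-1}-v_z)]$. At $z=0$ the height at the origin also rises by $2$, and the same formula holds because
\[
e^{-2\la}(1-m_-)(1+m_+)=(1+m_-)(1-m_+).
\]
The sum telescopes, and $\gamma(V)$ depends on finitely many steps. This gives \eqref{eq:e1}.

For \eqref{eq:e2} let $x\ge0$, and take new independent steps $\xi,\xi'$ of mean $m$. Form $V^x$ by replacing the step $v_x$ with $(\xi,\xi',+)$ if $v_x=1$, and with $(-,\xi,\xi')$ if $v_x=-1$. The new steps are thus inserted at the lower end of the bond. Since $\E e^{-\la\xi}=1$,
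\[
\E\bigl[e^{-\la V^x(z)}\,\big|\,V\bigr]\ge e^{-\la V(\pi_x(z))}\qquad\text{for all }z.
\]
As $\gamma(h)=\max_ze^{-\la\psi(z)}e^{-\la h(z)}$, Jensen's inequality gives $\E\gamma(V\circ\pi_x)\le\E\gamma(V^x)$. The law of $V^x$ has density
\[
\one\{v_{x+2}=1\}+\one\{v_x=-1\}=1+\tfrac12(v_{x+2}-v_x)
\]
with respect to the law of $V$. Hence the terms $x\ge0$ of \eqref{eq:e2} sum to at most $-\frac12\Cov(\gamma(V),v_0+v_1)$. This is at most $C\la\Gamma(\psi)$, since changing one step changes $\gamma$ by a factor between $e^{-2\la}$ and $e^{2\la}$. The terms $x\le-3$ follow by reflection. For $x=-1,-2$ use $|V\circ\pi_x-V|\le2$.
\end{proof}

\head{Proof of the lower bound}
We need a tail estimate for our process, and one for TASEP.

\begin{lm}\label{lm:low}
{\rm(a)} For all $t\ge t_0$, $x\in\Z$ and $y\ge0$,
\[
\Pv\Bigl\{\min_{|z-x|\le t^{2/3}}h_t(z)\le\frac{t-t_0}2-yt^{1/3}\Bigr\}\le Ce^{-y}.
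\]
{\rm(b)} Let $N\ge1$, and let $p$ be a TASEP with $p_0(z)\ge|z|/N-C_0N$. For $\tau\le N^3$ and $y\ge0$,
\[
\Pv\Bigl\{p_\tau(z)\le\frac\tau2+\frac{|z|}{4N}-yN\text{ for some }z\Bigr\}\le Ce^{C_0-y}.
\]
\end{lm}
\begin{proof}
Let $\psi$ be $0$ on $\{|z|\le\la^{-2}\}$ and $\infty$ elsewhere. If $|m_\pm|\le\la$, then $\Gamma(\psi)\le C$ by Doob's inequality.

(a) Take $\la=t^{-1/3}$ and $m_\pm=\pm\tanh(\la/2)$. Then $\E e^{-\la V(z)}=1$ for all $z$. Since $h_{t_0}\ge0$, \eqref{eq:back} gives $e^{-\la\langle\psi,h_t\rangle}\le\Gamma(\psi_{t_0})$. By Lemma \ref{lm:exp} and $\tanh(\la/2)\ge\la/2-\la^3$, the mean of this is at most $Ce^{-\la(t-t_0)/2}$. Apply Markov's inequality and Lemma \ref{lm:inv}.

(b) Take $\la=1/N$, $m_-=0$ and $m_+=\tanh\la$. Now $\E e^{-\la V(z)}=e^{-\la bz}$ for all $z$, where $b=\la^{-1}\log\cosh\la\in[\la/3,\la/2]$. Also $p_0(z)\ge bz-C_0N$. Moving the origin to $x\ge0$, we get as in (a)
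\[
\E\exp\Bigl(-\la\min_{|z-x|\le N^2}\bigl(p_\tau(z)-\tau/2\bigr)\Bigr)\le Ce^{C_0-x/(3N^2)}.
\]
Apply Markov's inequality and sum over multiples $x$ of $\lfloor N^2\rfloor$. Negative $z$ follow by reflection.
\end{proof}

\section{Upper bound}\label{sc:ub}

\head{Two coupled walks}
Let $0<\ka\le1$. Put $m_j=\min(\ka j,1)$ and $m_{-1-j}=-m_j$ for $j\ge0$. With independent variables $\upsilon_j$, uniform on $[-1,1]$, define
\[
S_j=\operatorname{sign}(\upsilon_j+m_j),\qquad \si_j=\operatorname{sign}\upsilon_j .
\]
Let $G$ and $g$ be the walks with $G(0)=g(0)=0$ whose steps from $j$ to $j+1$ are $S_j$ and $\si_j$. In particle language these are two coupled product measures, and the bonds with $S_j\ne\si_j$ carry second class particles. This section uses only $G$.

For a fixed height function $h$ write
\[
A=\min(h+G),\qquad L_z=\min_{y\le z}\,(h+G)(y),\qquad M_z=\min_{y\ge z}\,(h+G)(y).
\]
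All values of $h+G$ are even, and the minimum $A$ is attained in $[-n,n]$, where $n=\lceil1/\ka\rceil$. Let
\[
\chi_z=\one\{M_{z+1}<L_z\},\qquad \chi'_z=\one\{M_{z+1}\le L_z\}.
\]
These indicate that every minimizer, respectively some minimizer, lies to the right of $z$. For $j\ge0$ put $\partial_jA=\frac12(A|_{S_j=1}-A|_{S_j=-1})$. Changing $S_j$ moves $M_{j+1}$ by $2$ and does not move $L_j$. Therefore
\begin{equation}\label{eq:dA}
\partial_jA=\chi_j\ \text{ if }S_j=-1,\qquad \partial_jA=\chi'_j\ \text{ if }S_j=1.
\end{equation}
Set $u_j=\E\,\partial_jA$ and $\Sigma_+=\sum_{j=1}^{n-1}ju_j$. Define $u_j^-$ and $\Sigma_-$ in the same way for the reflection of $h$, and let $\Sigma=\Sigma_++\Sigma_-$. Our test function is $\Phi_\ka(h)=\E A$. When $1/\ka$ is not an integer, $\partial_\ka\Phi_\ka=\Sigma$.

\begin{lm}\label{lm:drift}
For every height function $h$,
\begin{align}
\sum_z\bigl[\Phi_\ka(D_zh)-\Phi_\ka(h)\bigr]&\le\tfrac12-\tfrac12\ka^2\Sigma+C\ka^{2/3},\label{eq:u1}\\
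\sum_x\bigl[\Phi_\ka(h\circ\pi_x)-\Phi_\ka(h)\bigr]&\le7\ka\Sigma+10.\label{eq:u2}
\end{align}
\end{lm}
\begin{proof}
By \eqref{eq:adj} we may let the depositions act on $G$. The term $z=0$ of \eqref{eq:u1} is then $\frac12(1-u_0-u_0^-)$, and the terms $z>n$ vanish. For $z\ge1$ put
\[
\mu_z=(1-m_{z-1})(1+m_z),\qquad w_z=-\E\,\partial_{z-1}\partial_zA\ge0 .
\]
The walk has a local minimum at $z$ with probability $\mu_z/4$. Expanding $A$ in $S_{z-1}$ and $S_z$ shows that the term $z$ equals
\[
\tfrac12\mu_z\bigl(u_{z-1}-u_z+(m_z-m_{z-1})w_z\bigr).
\]
We have $\mu_1=1+\ka$, $\mu_{z+1}-\mu_z\le-2\ka^2z$ for $1\le z<n$, and $\mu_{n+1}=0$. After summation by parts, the terms $z\ge1$ together with $-u_0/2$ contribute at most
\begin{equation}\label{eq:u3}
\frac\ka2-\ka^2\Sigma_++\frac\ka2\sum_{z=1}^n\mu_zw_z .
\end{equation}

Both $\chi_z$ and $\chi_z'$ are nonincreasing in $S_{z-1}$. By \eqref{eq:dA}, so is $\chi_z+\chi_z'-\partial_zA$. Hence
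\[
\mu_zw_z\le2(1-m_{z-1}^2)w_z=-2\,\Cov(S_{z-1},\partial_zA)\le-2\,\Cov(S_{z-1},\chi_z+\chi_z').
\]
Let $\nu$ be the largest $z\in[1,n]$ with $\chi_z'=1$, and $\nu=0$ if there is none. The indicators $\chi_z\le\chi_z'$ are nonincreasing in $z$, so
\[
\sum_{z=1}^n\mu_zw_z\le4\,\E\max_{0\le y\le\nu}|G(y)-\E G(y)|\le\frac\ka8\,\E\nu^2+C\ka^{-1/3}.
\]
The last step uses $\E\sup_{y\ge0}(4|G(y)-\E G(y)|-\ka y^2/8)\le C\ka^{-1/3}$, which follows from the maximal form of Hoeffding's inequality on dyadic blocks. On the other hand, \eqref{eq:dA}, $\Pv\{S_j=1\}\ge\frac12$ and Hoeffding's inequality give
\[
\Sigma_+\ge\E\sum_{1\le j<\nu}j\,\one\{S_j=1\}\ge\tfrac18\E\nu^2-C .
\]
So \eqref{eq:u3} is at most $-\frac12\ka^2\Sigma_++C\ka^{2/3}$. Adding the reflected estimate proves \eqref{eq:u1}.

Now let $x\ge0$ and $\xi=S_x+S_{x+1}$. Delete these two steps from $G$:
\begin{equation}\label{eq:Gx}
G^x(y)=G(y)\quad(y\le x),\qquad G^x(y)=G(y+2)-\xi\quad(y\ge x).
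\end{equation}
Put $M^x=\min_{y\ge x}(h+G^x)(y)$ and $A^x=\min(h+G^x)=\min(L_x,M^x)$. Then
\[
\min(h\circ\pi_x+G)\le\min(L_x,M^x+\xi)\le A^x+\xi\,\one\{M^x<L_x\}.
\]
The pair $(L_x,M^x)$ is independent of $\xi$. A copy of $G^x$ is obtained from $G$ by turning each negative step $S_j$, $j\ge x$, into a positive one with probability $(m_{j+2}-m_j)/(1-m_j)$. This shows that $\Pv\{M^x<L_x\}\le\E\chi_x$, which is at most $u_x$ and vanishes for $x\ge n$.

Evaluate $h$ plus this copy at a minimizer of $h+G$, taking a nonpositive one if there is one and the leftmost one otherwise. Since $\Pv\{S_j=-1,\chi_j=1\}=\frac12(1-m_j)u_j$, we get $\E A^x-\E A\le2\ka\sum_{x\le j<n}u_j$. Altogether the terms $x\ge0$ of \eqref{eq:u2} sum to at most
\[
\ka\sum_{j=0}^{n-1}\bigl((2j+1)+2(j+1)\bigr)u_j\le7\ka\Sigma_++3.
\]
The terms $x\le-3$ follow by reflection, and the two remaining terms are at most $2$ each.
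\end{proof}

\head{Proof of the upper bound}
Let $\mathcal F_s$ denote the history up to time $s$.

\begin{lm}\label{lm:up}
If $s\ge100$ and $t/2\le s\le t-1$, then
\[
\E[h_t(0)\,|\,\mathcal F_s]\le\min_z\Bigl(h_s(z)+\frac{Cz^2}{t-s}\Bigr)+\frac{t-s}2+C(t-s)^{1/3}.
\]
For all $t\ge t_0$ we have $\E h_t(0)\le(t-t_0)/2+Ct^{1/3}$.
\end{lm}
\begin{proof}
Fix $c\le1/100$ and let $1/\ka(r)=1+c(t-r)$ for $s\le r\le t$. Then $\ka'\le\ka^2/4$, and the duplication rate is at most $1/s\le\ka/28$. By Lemma \ref{lm:drift} the drift of $\Phi_{\ka(r)}(h_r)$ is at most $\frac12+C\ka(r)^{2/3}$, because the three terms containing $\Sigma$ have a nonpositive sum. Integrate over $[s,t]$, and use
\[
h(0)\le\Phi_1(h)+2,\qquad \Phi_\ka(h)\le\min_z\bigl(h(z)+\ka z^2/2\bigr).
\]
For the second claim take $z=0$ and iterate over dyadic time intervals. Intervals of bounded length contribute a bounded amount.
\end{proof}

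\section{Comparison with the exclusion process}\label{sc:cmp}

Let $T$ be the final time, and put
\[
N=T^{1/3},\qquad R=\lfloor N^2\log^4T\rfloor,\qquad s_0=\max(t_0,T/\log T),\qquad \ve=N^{-1/20}.
\]
We write $X\lesssim Y$ or $X=\tO(Y)$ if $|X|\le CY\log^CT$. A quantity is \emph{negligible} if it is $O(T^{-q})$ for every $q$. All estimates are uniform in $s\in[s_0,T]$.

Fix a smooth, compactly supported function $\theta$, and set
\[
\Theta(y)=\theta\Bigl(\frac{y-(T-t_0)/2}N\Bigr).
\]
Fix also finitely many pairs $(a_i,c_i)\in\R^2$. Constants may depend on these choices. Let $k$ be a TASEP started from
\[
k_0(z)=\min_i\bigl(c_iN+|z-a_iN^2|\bigr),
\]
where $c_iN$ and $a_iN^2$ are rounded to even integers. At time $s$ we use the walks $(G,g)$ of Section \ref{sc:ub} with $\ka=1/s$. Thus $\ka\lesssim N^{-3}$, and $|m_j|\lesssim N^{-1}$ for $|j|\le2R$. The processes $h$, $k$ and $(G,g)$ are independent. Define
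\[
A=\min_{|z|\le R}(h_s+G),\qquad B=\min_{|z|\le R}(k_{T-s}-g),\qquad \Psi=\Theta(A+B),\qquad Q(s)=\E\Psi .
\]

\begin{pr}\label{pr:cmp}
{\rm(a)} $Q'(s)=\tO(\ve N^{-3})$ on $[s_0,T]$. In particular $Q(T)-Q(s_0)\to0$.

{\rm(b)} The same holds if $G$ is replaced by $g$ and $h_s$ by $(s_0-t_0)/2+p_{s-s_0}$, where $p$ is an independent TASEP as in Lemma \ref{lm:low}(b).
\end{pr}

From now on we fix $s$ and drop the time indices. All minima in this section, including those in $L_z$, $M_z$, $\chi_z$, $M^x$ and $A^x$, are restricted to $[-R,R]$.

By Lemma \ref{lm:low} and Hoeffding's inequality, outside an event of negligible probability we have for all $|z|\le R$
\begin{align*}
(h+G)(z)&\ge\tfrac12(s-t_0)+z^2/(2N^3)-CN\log^3T,\\
(k-g)(z)&\ge\tfrac12(T-s)+|z|/(4N)-CN\log^3T.
\end{align*}
When these hold, a site with $|z|\ge R/2$ can come within a bounded distance of either minimum only if $A+B$ lies far to the right of the support of $\Theta$. Removing such sites, or changing the values there by bounded amounts, then does not change $\Theta$ or its derivatives at $A+B$. The same is true in case (b).

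Consequently every term below that is attached to a site $|z|\ge2R/3$ is negligible, and so are the boundary terms in summations by parts. We omit them. A sum $\sum$ with no range runs over $1\le z\le3R/4$. The symbol $\Er(y)$ stands for a quantity $e_z$ with $\sum|e_z|\lesssim y$.

\head{Near-minimizers}
We first show that a random walk isolates the minimum of an arbitrary function.

\begin{lm}\label{lm:iso}
On an interval of at most $T$ sites, let $X$ be a deterministic function plus a walk with independent $\pm1$ steps whose means lie in $[-\frac12,\frac12]$. For $1\le D\le T$ let $Z_D=\{z:X(z)\le\min X+D\}$. Uniformly in the function and in integers $\ell\ge1$,
\[
\Pv\{\operatorname{diam}Z_D\ge2\ell\}\lesssim D\ell^{-1/2}.
\]
Moreover, $|Z_D|\lesssim D^2$ outside an event of negligible probability.
\end{lm}
\begin{proof}
Suppose first that the interval starts at $0$ and that $X(0)$ is given. Fix a level $y$, and let $E=\{\min X\ge y\}$. We claim that, up to a negligible term,
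\begin{equation}\label{eq:iso}
\Pv\Bigl(E\cap\Bigl\{\min_{z\ge\ell}X(z)\le y+D\Bigr\}\Bigr)\le C_1D\ell^{-1/2}\log T\cdot\Pv(E).
\end{equation}
We may assume $\ell\ge\log^2T$. The events $E_i=E\cap\{\min_{z\ge\ell}X\ge y+2i\}$ are increasing in the steps. Let $n_+$ be the number of positive steps among the first $\ell$. On $E_i\setminus E_{i+1}$ each of these steps is pivotal for $E_i$. By Russo's formula and Hoeffding's inequality, up to a negligible term,
\[
\E[n_+;E_i\setminus E_{i+1}]\le4\,\E[n_+-\E n_+;E_i]\le4\sqrt\ell\,\log T\cdot\Pv(E).
\]
Also $\Pv\{n_+<\ell/8\}$ is negligible. Summing over $0\le i\le D/2$ proves \eqref{eq:iso}.

Now fix a site $x$, condition on the steps to its left, and apply \eqref{eq:iso} to its right with $y=X(x)$. Sum over the disjoint events that $x$ is the leftmost minimizer. We find that $Z_D$ reaches $\ell$ or more sites to the right of that minimizer with probability $\lesssim D\ell^{-1/2}$. With the reflected estimate this proves the first statement.

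For the second statement take $\ell=\lceil(2C_1D\log T)^2\rceil$. Let $\tau_0=x$, and let $\tau_{i+1}$ be the first $z\ge\tau_i+\ell$ with $X(z)\le X(x)+D$. By \eqref{eq:iso} applied at $\tau_i$, the probability of
\[
\{\tau_i<\infty\}\cap\{X(z)\ge X(x)\text{ for all }z\ge x\}
\]
is at least halved when $i$ increases by one, up to a negligible term. So it is negligible for $i\ge\log^2T$. By a union bound over $x$, the part of $Z_D$ to the right of a minimizer is covered by $\lceil\log^2T\rceil$ intervals of length $\ell$. The same holds on the left.
\end{proof}

Define the events
\[
\alpha_z=\{|L_z-M_z|\le100\},\qquad \alpha_z^\circ=\{(h+G)(z)\le A+100\}\subset\alpha_z .
\]
Let $\beta_z$, $\beta_z^\circ$ and $\bar\chi_z$ be the analogues of $\alpha_z$, $\alpha_z^\circ$ and $\chi_z$ for $k-g$. Off $\alpha_z$, the minimum $A$ is an affine function of the few steps $S_j$ nearest to $z$, each with coefficient $\chi_z$. Off $\alpha_z^\circ$, it depends on $S_{z-1}$ and $S_z$ only through their sum. The same holds for $B$ and the steps $\si_j$, with coefficient $-\bar\chi_z$.

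\begin{lm}\label{lm:cnt}
We have
\begin{gather*}
\Pv(\alpha_z^\circ)+\Pv(\beta_z^\circ)=\Er(1),\qquad \Pv(\alpha_z)+\Pv(\beta_z)=\Er(N),\\
\Pv(\alpha_z^\circ\cap\beta_z)+\Pv(\alpha_z\cap\beta_z^\circ)=\Er(\ve).
\end{gather*}
\end{lm}
\begin{proof}
On $\alpha_z$ the site $z$ lies in the convex hull of the set $Z_{100}$ of $h+G$. So the first two estimates follow from Lemma \ref{lm:iso}, since $\sum_{\ell\le R}\ell^{-1/2}\lesssim N$.

For the third, by the bound on $|Z_{100}|$ it suffices to show that the hulls for $h+G$ and $k-g$ meet in $[1,3R/4]$ with probability $\lesssim\ve$. Take $\ell=\lceil N^{1/10}\rceil$. Except with probability $\lesssim\ve$, both hulls are shorter than $2\ell$. If they then meet, the leftmost minimizer $z_B$ of $k-g$ satisfies $|z_B|\le4R/5$ and belongs to the set $Z_{8\ell}$ of $h+G$.

Given $h$ and $k$, the event $\{z_B=z\}$ is increasing in the variables $\upsilon_j$ with $j<z$ and decreasing in those with $j\ge z$. The event $\{z\in Z_{8\ell}\}$ is monotone in the opposite directions. By Harris's inequality and the independence of $h$ and $k$,
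\[
\Pv\{z_B\in Z_{8\ell},\ |z_B|\le4R/5\}\le\max_{|z|\le4R/5}\Pv\{z\in Z_{8\ell}\}.
\]
Let $d=\lceil N^{1/2}\rceil$. Except with probability $\lesssim d/N$, the difference $G-g$ is constant on $[z-d,z+d]$. In that case $z\in Z_{8\ell}$ implies the event $F_z$ that $(h+g)(z)$ is within $8\ell$ of the minimum of $h+g$ over $[z-d,z+d]$. Apply Lemma \ref{lm:iso} to $h+g$ on an interval of $d$ sites. It shows that the expected number of $z$ in this interval for which $F_z$ occurs is $\lesssim\ell^2$. By Lemma \ref{lm:inv}, $\Pv(F_z)$ depends only on the parity of $z$. So $\Pv\{z\in Z_{8\ell}\}\lesssim d/N+\ell^2/d\lesssim\ve$.
\end{proof}

\head{Deposition}
Put $\theta_1=\Theta'(A+B)$ and $\theta_2=\Theta''(A+B)$, which are $O(N^{-1})$ and $O(N^{-2})$. Let
\[
b_z=\tfrac12\bigl(B|_{(\si_{z-1},\si_z)=(+,-)}-B|_{(\si_{z-1},\si_z)=(-,+)}\bigr).
\]
This is bounded and vanishes off $\beta_z^\circ$. We will express every contribution to $Q'(s)$ through the four sums
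\begin{align*}
I_1&=\sum z\,\E[\theta_1\chi_z],& I_2&=\sum\E[\theta_2\chi_z\bar\chi_z],\\
I_3&=\sum z\,\E[\theta_2\chi_zb_z],& I_4&=\sum\E\bigl[\theta_2\chi_z-\tfrac12\theta_1\one\{L_z=M_z\}\bigr].
\end{align*}
They cancel, so we never need to evaluate them.

Let $X_z$ be the mean change of $\Psi$ when $D_z$ is applied to $h$, minus its mean change when $D_z$ is applied to $k$. Subtract a telescoping term:
\[
Y_z=X_z-\tfrac12\E[\Psi(\si_{z-1}-\si_z)].
\]

\begin{lm}\label{lm:dep}
$Y_0=0$, and
\[
\sum Y_z=-\ka^2I_1+\ka I_2+\ka I_3-\tfrac12\ka I_4+\tO(\ve N^{-3}).
\]
\end{lm}
\begin{proof}
\emph{Step 1: an exact formula.} Let $z\ge1$. Write $\Psi(S_{z-1}S_z;\si_{z-1}\si_z)$ for the mean of $\Psi$ when these four steps are set to given values. The pair $(S_j,\si_j)$ equals $(+,+)$, $(+,-)$, $(-,-)$ with probabilities $\frac12$, $\frac12m_j$, $\frac12(1-m_j)$. By \eqref{eq:adj} the two depositions may act on $G$ and on $-g$, so
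\begin{align*}
4X_z={}&(1-m_{z-1})\bigl[\Psi({+}{-};{-}{+})-\Psi({-}{+};{-}{+})\bigr]\\
&+(1-m_{z-1})m_z\bigl[\Psi({+}{-};{-}{-})-\Psi({-}{+};{-}{-})\bigr]\\
&-(1-m_z)\bigl[\Psi({+}{-};{-}{+})-\Psi({+}{-};{+}{-})\bigr]\\
&-m_z\bigl[\Psi({+}{+};{-}{+})-\Psi({+}{+};{+}{-})\bigr].
\end{align*}
Also
\begin{align*}
2\E[\Psi(\si_{z-1}-\si_z)]={}&(1-m_z)\Psi({+}{-};{+}{-})+m_z\Psi({+}{+};{+}{-})\\
&-(1-m_{z-1})\Psi({-}{+};{-}{+})-m_{z-1}\Psi({+}{+};{-}{+}).
\end{align*}
With $\rho_z=(1-m_{z-1})m_z$, subtraction gives
\begin{equation}\label{eq:Y}
4Y_z=\rho_z\bigl[\Psi({+}{-};{-}{-})-\Psi({-}{+};{-}{-})\bigr]-\ka\bigl[\Psi({+}{+};{-}{+})-\Psi({+}{-};{-}{+})\bigr].
\end{equation}
Adding the same constant to $G$ and $g$ does not change $\Psi$. So for $z=0$ we may pin both walks at $-1$, and the same computation with $m_{-1}=m_0=0$ gives $Y_0=0$.

\emph{Step 2: expansion.} Give the bonds $z-1$ and $z$ the labels $1$ and $2$. For $I,J\subset\{1,2\}$ let $[I|J]$ be the coefficient of $\prod_IS\prod_J\si$ in the multilinear function $\Psi(\cdot\,;\cdot)$. Similarly, let $U_j$ and $W_j$ be the coefficients of $S_j$ and $S_j\si_j$ in the mean of $\Psi$ when only $S_j$ and $\si_j$ are set. Since $\E S_j=m_j$, $\E\si_j=0$ and $\E S_j\si_j=1-m_j$,
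\begin{equation}\label{eq:UW}
\begin{aligned}
U_{z-1}&=[1|\emptyset]+m_z[12|\emptyset]+(1-m_z)[12|2],\\
U_z&=[2|\emptyset]+m_{z-1}[12|\emptyset]+(1-m_{z-1})[12|1],\\
W_{z-1}&=[1|1]+m_z[12|1]+(1-m_z)[12|12],\\
W_z&=[2|2]+m_{z-1}[12|2]+(1-m_{z-1})[12|12].
\end{aligned}
\end{equation}
Let $A_I$ and $B_J$ be the multilinear coefficients of $A$ and $B$. Suppose $I$ and $J$ are nonempty. By Taylor's formula, before averaging over the other variables the coefficient of $\prod_IS\prod_J\si$ is $\theta_2A_IB_J+O(N^{-3})$. Here $A_{12}=0$ off $\alpha_z$ and $B_{12}=0$ off $\beta_z$. Moreover, the coefficients for $I=\{1\}$ and $I=\{2\}$ are exactly equal off $\alpha_z^\circ$, and those for $J=\{1\}$ and $J=\{2\}$ are exactly equal off $\beta_z^\circ$. For example,
\[
\bigl|[1|12]-[2|12]\bigr|\le CN^{-3}\Pv(\alpha_z^\circ)+CN^{-2}\Pv(\alpha_z^\circ\cap\beta_z).
\]
In this way Lemma \ref{lm:cnt} gives, for $i=1,2$,
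\begin{gather*}
[i|12],\ [12|i],\ [12|12]=\Er(N^{-1}),\qquad W_z=-\E[\theta_2\chi_z\bar\chi_z]+\Er(N^{-1}),\\
[1|12]-[2|12],\ \ [12|1]-[12|2]=\Er(\ve N^{-2}),\\
[i|1]-[i|2]=\E[\theta_2\chi_zb_z]+\Er(\ve N^{-2})=\Er(N^{-2}).
\end{gather*}
A first order expansion has error $O(N^{-2}+N^{-1}\Pv(\alpha_z))$, and gives
\[
[12|\emptyset]=\Er(1),\qquad U_z=\E[\theta_1\chi_z]+\Er(1).
\]

Half of the first bracket in \eqref{eq:Y} equals
\[
\bigl([1|\emptyset]-[2|\emptyset]\bigr)-2\bigl([1|1]-[2|2]\bigr)+\sum_{i=1}^2\bigl([i|1]-[i|2]\bigr)+\bigl([1|12]-[2|12]\bigr).
\]
By \eqref{eq:UW} and the estimates above, this is
\[
(U_{z-1}-U_z)-2(W_{z-1}-W_z)+2\,\E[\theta_2\chi_zb_z]+\Er(\ve N^{-2}).
\]
Half of the second bracket is $[2|\emptyset]+[12|\emptyset]-[2|1]+[2|2]$ plus coefficients of order three and four, hence $U_z+[12|\emptyset]+\Er(N^{-1})$. Now sum by parts, using $\rho_z\lesssim N^{-1}$, $\rho_0=0$ and $\rho_{z+1}-\rho_z=\ka-2\ka^2z$. The two sums $\frac12\ka\sum U_z$ cancel, and $\ka U_0=\tO(N^{-4})$. We obtain
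\[
\sum Y_z=-\ka^2I_1+\ka I_2+\ka I_3-\tfrac12\ka\sum[12|\emptyset]+\tO(\ve N^{-3}).
\]

\emph{Step 3: ties.} It remains to show that $\sum[12|\emptyset]=I_4+\tO(\ve)$. Put $M'=M_{z+1}-S_{z-1}-S_z$. Neither $M'$ nor $L_{z-1}$ depends on the two bonds at $z$. Off $\alpha_z^\circ$ we have $A=\min(L_{z-1},M'+S_{z-1}+S_z)$ for all values of the two steps. Taking the second difference gives
\[
[12|\emptyset]=\E[\theta_2\chi_z]-\tfrac12\E[\theta_1\one\{L_{z-1}=M'\}]+\Er(N^{-1}).
\]
The two bonds affect $\theta_1$ by $O(N^{-2})$, and $\E S_{z-1}S_z\lesssim N^{-2}$. So we may insert the factor $1-S_{z-1}S_z$ into the last expectation at a cost $\Er(N^{-1})$. This factor vanishes unless $M'=M_{z+1}$. Off $\alpha_z^\circ$ the events $\{L_{z-1}=M_{z+1}\}$ and $\{L_z=M_z\}$ agree. Therefore
\[
\E[\theta_1\one\{L_{z-1}=M'\}]=\E[\theta_1\one\{L_z=M_z\}(1-S_{z-1}S_z)]+\Er(N^{-1}).
\]
The sites $1\le z\le3R/4$ with $L_z=M_z$ form an interval, of mean length $\lesssim N$. By Hoeffding's inequality for even and odd $z$ separately, outside an event of negligible probability $|\sum_{z\in J}S_{z-1}S_z|\lesssim|J|^{1/2}$ for all intervals $J\subset[1,R]$. So the terms with $S_{z-1}S_z$ sum to $\tO(N^{-1/2})$.
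\end{proof}

\head{Duplication}
Let $\Psi^x$ be the value of $\Psi$ after $h$ is replaced by $h\circ\pi_x$.

\begin{lm}\label{lm:dup}
$\displaystyle\sum_{x\ge0}\E[\Psi^x-\Psi]=4\ka I_1-2I_2-2I_3+I_4+\tO(\ve)$.
\end{lm}
\begin{proof}
Recall $\xi$, $G^x$, $M^x$ and $A^x$ from \eqref{eq:Gx} and the line after it. We split $\Psi^x-\Psi$ at the intermediate value $\Theta(A^x+B)$.

\emph{Step 1: the jump $\xi$.} Off $\alpha_x^\circ$, and outside an event of negligible probability, $\Psi^x=\Theta(\min(L_x,M^x+\xi)+B)$. Since $L_x-M^x$ is even,
\[
\min(L_x,M^x+\xi)-A^x=\xi\,\one\{M^x<L_x\}+\min(\xi,0)\,\one\{M^x=L_x\}.
\]
Taylor's formula and Lemma \ref{lm:cnt} give
\begin{align*}
\E[\Psi^x-\Theta(A^x+B)]={}&\E\bigl[\bigl(\xi\,\Theta'(A^x+B)+\tfrac12\xi^2\theta_2\bigr)\one\{M^x<L_x\}\bigr]\\
&+\E\bigl[\min(\xi,0)\,\theta_1\one\{M^x=L_x\}\bigr]+\Er(N^{-1}).
\end{align*}
The pair $(L_x,M^x)$ is independent of the bonds $x$ and $x+1$. Off $\beta_x$, these bonds enter $B$ through the term $-\bar\chi_x(\si_x+\si_{x+1})$. Off $\alpha_x$ we have $\one\{M^x<L_x\}=\chi_x$ and $M^x\ne L_x$. Finally $\E\xi=\ka(2x+1)$, and up to errors $\tO(N^{-1})$
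\[
\E[\xi(\si_x+\si_{x+1})]=2,\qquad \E\xi^2=2,\qquad \E\min(\xi,0)=-\tfrac12 .
\]
Averaging over the two bonds turns the expression above into
\begin{multline}\label{eq:jump}
2\ka x\,\E[\theta_1\chi_x]-2\,\E[\theta_2\chi_x\bar\chi_x]+\E[\theta_2\chi_x]\\
-\tfrac12\E[\theta_1\one\{M^x=L_x\}]+\Er(N^{-1}).
\end{multline}

We claim that $M^x$ may be replaced by $M_x$ here. Delete the same two steps from $g$ to get $g^x$. Computing $\theta_1$ from $(G^x,g^x)$ changes it by $O(N^{-2})$, which costs $\Er(N^{-1})$. The pair $(G^x,g^x)$ has the law of $(G,g)$, except that $m_j$ is increased by $2\ka$ for $j\ge x$. Couple it to a copy $(G',g')$ of $(G,g)$ through common uniform variables. Then $g'=g^x$. Given either one of $G'$ and $G^x$, the probability that they differ in $[-R,R]$ is at most $C\ka R\lesssim N^{-1}$. The tie event is determined by $h$ and that one walk. So the replacement costs $\tO(N^{-2})\Pv(\alpha_x)=\Er(N^{-1})$. Summing \eqref{eq:jump}, and noting that the term $x=0$ is $O(N^{-1})$, we get
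\begin{equation}\label{eq:d1}
\sum_{x\ge0}\E[\Psi^x-\Theta(A^x+B)]=2\ka I_1-2I_2+I_4+\tO(N^{-1}).
\end{equation}

\emph{Step 2: the shift.} Since $A^x=A$ for $x\ge R$,
\[
\sum_{x\ge0}\bigl[\Theta(A^x+B)-\Psi\bigr]=\sum_{y\ge0}(y+1)\bigl[\Theta(A^y+B)-\Theta(A^{y+1}+B)\bigr].
\]
The walks $G^y$ and $G^{y+1}$ differ in a single step, which is $S_{y+2}$ in the first and $S_y$ in the second. Let $A_\pm$ be the minimum when that step is set to $\pm1$. It does not depend on the bonds $y,y+1,y+2$. The last bracket equals
\[
\sum_{z=y+1}^{y+2}(S_z-S_{z-1})H,\qquad H=\tfrac12\bigl[\Theta(A_++B)-\Theta(A_-+B)\bigr].
\]
For each of these two sites $z$ expand
$H=H_\emptyset+H_1\si_{z-1}+H_2\si_z+H_{12}\si_{z-1}\si_z$. Then
\[
\E[(S_z-S_{z-1})H]=\ka\,\E[H_\emptyset-H_2]-(1-m_{z-1})\,\E[H_1-H_2].
\]
Taylor's formula gives
\begin{align*}
H_\emptyset-H_2&=\theta_1\chi_z+O\bigl(N^{-2}+N^{-1}\one_{\alpha_z}\bigr),\\
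H_1-H_2&=\theta_2\chi_zb_z+O\bigl(N^{-3}+N^{-2}\one_{\alpha_z}\bigr)\one_{\beta_z^\circ}.
\end{align*}
By Lemma \ref{lm:cnt},
\[
\E[(S_z-S_{z-1})H]=\ka\,\E[\theta_1\chi_z]-\E[\theta_2\chi_zb_z]+\Er(\ve N^{-2}).
\]
Each site $z$ receives the total weight $2z-1\lesssim N^2$. Hence
\[
\sum_{x\ge0}\E[\Theta(A^x+B)-\Psi]=2\ka I_1-2I_3+\tO(\ve).
\]
Adding \eqref{eq:d1} proves the lemma.
\end{proof}

\head{Proof of Proposition \ref{pr:cmp}}
The function $\Psi$ is bounded and depends on finitely many heights. So $Q'(s)$ is the sum of three parts: the depositions $\sum_{z\in\Z}X_z$, the duplications $\frac\ka2\sum_{x\in\Z}\E[\Psi^x-\Psi]$, and the derivative of the law of $G$.

The telescoping terms in $X_z$ leave a negligible remainder. The duplications at $x=-1,-2$ contribute $O(\ka/N)$. For $j\ge0$ we have $dm_j/ds=-\ka^2j$, so the steps on the right contribute
\[
-\ka^2\sum z(U_z-W_z)=-\ka^2I_1+\tO(N^{-4})
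\]
to the third part. By Lemmas \ref{lm:dep} and \ref{lm:dup}, up to an error $\tO(\ve N^{-3})$ the right half line contributes
\[
\bigl(-\ka^2I_1+\ka I_2+\ka I_3-\tfrac12\ka I_4\bigr)+\tfrac12\ka\bigl(4\ka I_1-2I_2-2I_3+I_4\bigr)-\ka^2I_1=0.
\]
The left half line follows by reflection. This proves (a).

In case (b) there are only depositions, and all $m_j$ vanish. So \eqref{eq:Y}, with $\ka=0$, gives $Y_z=0$ for every $z$. \qed

\section{Identification of the limit}\label{sc:lim}

Let $T/t_0\to\Lambda\in(1,\infty]$, and put
\[
F_T(u)=\frac{h_T(uN^2)-(T-t_0)/2}N,\qquad g_T(u)=\frac{g(uN^2)}N .
\]
The walk $g_T$ converges to a two-sided Brownian motion $\mathfrak b$. By Lemma \ref{lm:low}(a),
\begin{equation}\label{eq:grow}
F_T(u)\ge-\zeta_T-|u|\quad\text{for all }u,\qquad\text{where }\Pv\{\zeta_T>y\}\le Ce^{-y}.
\end{equation}
Together with Lemma \ref{lm:up}, this shows that $F_T(0)$ is tight.

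Let $p$ be the TASEP of Proposition \ref{pr:tasep}, run for the time $\tau=T-s_0$. Its initial state satisfies the assumption of Lemma \ref{lm:low}(b). The process $(p_\tau(uN^2)-\tau/2)/N$ converges to
\[
\mathfrak p(u)=-r^{1/3}\,\mathfrak h_\Lambda\bigl(u/(2r^{2/3})\bigr),\qquad r=\tfrac12(1-1/\Lambda),
\]
and by that lemma $\mathfrak p(u)-|u|/4$ is almost surely bounded below. We take $\mathfrak p$ independent of $\mathfrak b$. After a change of scale, Theorem \ref{tm:main} says that the finite-dimensional distributions of $F_T$ converge to those of
\[
\mathfrak f(u)=\mathfrak p(u)-u^2/2 .
\]

\head{Convergence of minima}
The comparison first gives the limit of a minimum that contains the random walk. We then remove the walk by conditioning.

\begin{lm}\label{lm:joint}
Let $A_T=\min_u(F_T(u)+u^2/2+g_T(u))$ and $A_*=\min(\mathfrak p+\mathfrak b)$. Then $(A_T,g_T)$ converges in distribution to $(A_*,\mathfrak b)$.
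\end{lm}
\begin{proof}
For each $s\in[s_0,T]$, the variance of $(G-g)(z)$ is $\lesssim N$ on $[-R,R]$. By Kolmogorov's inequality,
\[
\max_{|z|\le R}\bigl|G(z)-g(z)-z^2/(2s)\bigr|=o(N)\qquad\text{in probability}.
\]
By \eqref{eq:grow} and the tightness of $F_T(0)$, both $A_T$ and its minimizers are tight. Since $g$ is $1$-Lipschitz, the minimum of $k_0-g$ is attained at one of the points $a_iN^2$. Therefore
\[
Q(T)=\E\,\theta\bigl(A_T+\min_i(c_i-g_T(a_i))\bigr)+o(1).
\]

At time $s_0$ we have, in probability,
\[
A=\tfrac12(s_0-t_0)+\min_{|z|\le R}(p_0+g)+o(N).
\]
If $\Lambda<\infty$, this holds because $s_0=t_0$ for large $T$ and $h_{t_0}$ is flat. If $\Lambda=\infty$, then $\min(p_0+g)=0$ and $s_0=o(T)$. The bounds that give the tightness of $A_T$, applied at time $s_0$, show that $\min(h_{s_0}+z^2/(2s_0)+g)-(s_0-t_0)/2$ is of order $s_0^{1/3}=o(N)$.

So the two functions $Q$ in parts (a) and (b) of Proposition \ref{pr:cmp} agree at $s_0$ up to $o(1)$, and hence also at $T$. By Proposition \ref{pr:tasep} and Lemma \ref{lm:low}(b), the second one converges at $T$ to $\E\,\theta(A_*+\min_i(c_i-\mathfrak b(a_i)))$.

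Let $(A_\infty,\mathfrak b)$ be a subsequential limit of $(A_T,g_T)$. As $\theta$ is arbitrary,
\[
\Pv\{\mathfrak b(a_i)-A_\infty\le c_i\text{ for all }i\}=\Pv\{\mathfrak b(a_i)-A_*\le c_i\text{ for all }i\}
\]
for all choices of $(a_i,c_i)$. Thus the processes $\mathfrak b-A_\infty$ and $\mathfrak b-A_*$ have the same law. Since $\mathfrak b(0)=0$, so do the pairs $(A_\infty,\mathfrak b)$ and $(A_*,\mathfrak b)$.
\end{proof}

\begin{lm}\label{lm:min}
Let $\psi$ be continuous, with $\psi(u)-u^2/2\to\infty$ as $|u|\to\infty$. Then $\min(F_T+\psi)$ converges in distribution to $\min(\mathfrak f+\psi)$.
\end{lm}
\begin{proof}
We may assume $\psi(0)=0$. Put $w(u)=\psi(u)-u^2/2$, and take $K$ so large that $w(u)\ge0$ for $|u|\ge K$. For $0<\eta\le1$ condition on the event that $|g_T-w|\le\eta$ on $[-K,K]$. For all but countably many $\eta$, its probability has a positive limit and Lemma \ref{lm:joint} remains true under the conditioning.

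The conditioning does not change the law of $F_T$, or that of the increments of $g_T$ outside $[-K,K]$. It gives $g_T(\pm K)\ge-1$. By \eqref{eq:grow} and the tightness of $F_T(0)$, both $A_T$ and $\min(F_T+\psi)$ are attained in $[-K,K]$ with a conditional probability that tends to one as $K\to\infty$, uniformly in $T$ and $\eta$. They then differ by at most $\eta$. The same holds for $A_*$ and $\min(\mathfrak f+\psi)$, by the linear growth of $\mathfrak p$. Let $T\to\infty$, then $\eta\to0$, and then $K\to\infty$.
\end{proof}

\head{Proof of Theorem \ref{tm:main}}
It remains to pass from minima to values at single points. For $M\ge1$ put
\[
Y_T^M=\min_u\bigl(F_T(u)+Mu^2\bigr)\le F_T(0).
\]
By Lemma \ref{lm:min}, $Y_T^M$ converges in distribution to $\min(\mathfrak f+Mu^2)$. By continuity of $\mathfrak f$, this increases to $\mathfrak f(0)$ as $M\to\infty$. By \eqref{eq:grow} the negative parts of $Y_T^M$ are uniformly integrable. So for every $K$,
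\begin{equation}\label{eq:lo}
\lim_{M\to\infty}\lim_{T\to\infty}\E[Y_T^M\wedge K]=\E[\mathfrak f(0)\wedge K].
\end{equation}

Next apply Lemma \ref{lm:up} between the times $(1-\delta)T$ and $T$, for small $\delta>0$. After centering and division by $N$, the minimum in that lemma converges in distribution, by Lemma \ref{lm:min} at time $(1-\delta)T$. Taking $u=0$ in the limiting minimum bounds it above by a variable $\mathfrak f_\delta$ distributed as
\[
-\Bigl(\frac{1-\delta-1/\Lambda}2\Bigr)^{1/3}\,\mathfrak h_{(1-\delta)\Lambda}(0).
\]
Conditional Jensen's inequality and Fatou's lemma give
\[
\limsup_{T\to\infty}\E[F_T(0)\wedge K]\le\E[\mathfrak f_\delta\wedge K]+C\delta^{1/3}.
\]
By the formulas in Proposition \ref{pr:tasep}, $\mathfrak f_\delta$ converges in distribution to $\mathfrak f(0)$ as $\delta\to0$. Hence the left-hand side is at most $\E[\mathfrak f(0)\wedge K]$.

Compare this with \eqref{eq:lo}. The difference $F_T(0)\wedge K-Y_T^M\wedge K$ is nonnegative, and it equals $F_T(0)-Y_T^M$ when $F_T(0)\le K$. Since $F_T(0)$ is tight, $F_T(0)-Y_T^M$ tends to zero in probability as $T\to\infty$ and then $M\to\infty$. By Lemma \ref{lm:inv} the same holds at every point $a_i$.

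Now apply Lemma \ref{lm:min} to $\psi(u)=\min_i(c_i+M(u-a_i)^2)$, and let $M\to\infty$. We find that $\min_i(c_i+F_T(a_i))$ converges in distribution to $\min_i(c_i+\mathfrak f(a_i))$ for all $(a_i,c_i)$. This is convergence of the joint upper tails of $(F_T(a_i))_i$ at all continuity points, and proves the theorem. \qed

\section{The finite ring}\label{sc:ring}

Let $\mathcal L_t$ be the length of the ring. It increases by two at rate $\omega$. Constants may now depend on $\omega$ and $\mathcal L_0$.

We choose the origin as follows. At each duplication, pick $x$ uniformly among the sites of the new ring, represented symmetrically around $0$, and let the pattern $a,b,a,b$ occupy $x,\dots,x+3$. The origin stays on its column or on the copy of it. If the old law is invariant under even rotations, this gives the same law as duplicating a uniform pair and then choosing a uniform even origin. By induction, $h_t$ has the law described in Theorem \ref{tm:ring} and satisfies Lemma \ref{lm:inv}. On $|z|\le\mathcal L_t/4$, for a long ring, the dynamics consists of the maps $D_z$ at rate one and the maps $\pi_x$ at rate $\omega/(\mathcal L_t+2)$.

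We check the three estimates used in Section \ref{sc:lim}, with $t_0=0$.

\head{The lower bound}
Take $\la=t^{-1/3}$, and $V$ and $\psi$ as in the proof of Lemma \ref{lm:low}(a). It suffices to show that
\[
a(t)=\E\exp\bigl(-\la(\langle\psi,h_t\rangle-t/2)\bigr)
\]
is bounded. Let $t$ be large and $s=t/(1+\omega/20)$. Let $\Omega$ be the event that $\omega s\le\mathcal L_s\le\mathcal L_t\le4\omega t$ and that the backward process stays inside $[-\omega s/4,\omega s/4]$ during $[s,t]$. Its complement has probability at most $Ce^{-ct}$. Since $h_t\ge0$, the complement contributes at most $C$ to $a(t)$.

Condition on the duplication times, and kill the backward process when it leaves that interval. By \eqref{eq:e2}, each of the at most $2\omega t$ duplications multiplies the mean of $\Gamma$ by at most $1+C\la/\mathcal L_s$. With \eqref{eq:e1} this gives
\[
\E[\Gamma(\psi_s)\one_\Omega\,|\,\mathcal F_s]\le Ce^{-\la(t-s)/2}.
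\]

Partition $\Z$ into consecutive intervals $J_i$ of $\lceil\la^{-2}\rceil$ sites. We claim that
\[
\sum_i\max_{J_i}e^{-\la\psi_s}\le C\,\Gamma(\psi_s).
\]
Choose a maximizing point $z_i$ in each $J_i$ with $i$ of a given parity. Then
\[
\Gamma(\psi_s)\ge\sum_ie^{-\la\psi_s(z_i)}\,\E\bigl[e^{-\la V(z_i)};\,V(z_l)>V(z_i)\text{ for all }l\ne i\bigr].
\]
The weight $e^{-\la V(z_i)}$ has mean one and reverses the drift of the steps between $0$ and $z_i$. Under this weight the walk rises in both directions from $z_i$ with drift $\tanh(\la/2)$. It therefore exceeds $V(z_i)$ at all distances of at least $\la^{-2}$ with probability at least $c$. This proves the claim.

Now use \eqref{eq:back}, and cover each $J_i$ by boundedly many even translates of $\{|z|\le s^{2/3}\}$. By Jensen's inequality, with $q=(s/t)^{1/3}<1$,
\[
a(t)\le C+C\sup_i\E\exp\Bigl(-\la\bigl(\min_{J_i}h_s-s/2\bigr)\Bigr)\le C+C\,a(s)^q .
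\]
The exponent $q$ does not depend on $t$, so $a(t)$ is bounded.

\head{The upper bound}
In the proof of Lemma \ref{lm:up} take $c\le\omega/8$ as well. For large $s$, on the event $\mathcal L_s\ge\omega s$, the function $\Phi_\ka$ depends only on sites $|z|\le\mathcal L_s/4$, and the duplication rate is at most $1/s$. So the conditional bound holds on this event. The complement has probability at most $Ce^{-cs}$, and there $\E[h_t(0)-h_s(0)\,|\,\mathcal F_s]\le2(t-s)$. This affects neither the bound on $\E h_t(0)$ nor the use of the lemma in Section \ref{sc:lim}.

\head{The comparison}
Let $s\in[T/\log T,T]$. Outside an event of negligible probability, $\mathcal L_s\ge8R$ and
\[
\frac\omega{\mathcal L_s+2}=\frac\ka2+\tO(N^{-9/2}).
\]
We always have $\sum_x|\Psi^x-\Psi|\le CR/N\lesssim N$. So replacing the duplication rate by $\ka/2$ changes $Q'(s)$ by $\tO(N^{-7/2})$. The rest of Section \ref{sc:cmp} uses the law of $h_s$ only through Lemmas \ref{lm:inv} and \ref{lm:low}(a).

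Section \ref{sc:lim} now applies with $\Lambda=\infty$, and Theorem \ref{tm:ring} follows. \qed

\end{document}
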